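\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand\ad{\operatorname{ad}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\SO{\operatorname{SO}}
\newcommand\GO{\operatorname{GO}}
\newcommand\End{\operatorname{End}}
\newcommand\tr{\operatorname{tr}}
\newcommand\EE{\mathrm E}
\newcommand\gl{\mathfrak{gl}}
\newcommand\fg{\mathfrak g}
\newcommand\fa{\mathfrak a}
\newcommand\ft{\mathfrak t}
\newcommand\fb{\mathfrak b}
\newcommand\cT{\mathcal T}
\newcommand\cL{\mathcal L}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}

\begin{document}

\title[Overgroups in the adjoint representation]{Overgroups of Chevalley groups\\ in the adjoint representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Chevalley groups, elementary subgroups, overgroups, standard description, adjoint representation, type $\EE_8$}

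\begin{abstract}
Let $\fg$ be the Chevalley algebra of an irreducible root system $\Phi$ of rank at least~2 over a commutative ring $R$ in which a few small primes are invertible. We describe all subgroups of $\GL(\fg)$ that contain the elementary group $E(\Phi,R)$, provided that $R$ has enough units. For instance, $R$ may be any infinite field, or any semilocal ring with large residue fields. Each such subgroup lies between an elementary group $E(L)$ and its normalizer, for a unique perfect Lie algebra $L$ between $\ad\fg$ and $\gl(\fg)$. This covers the minimal representation of $\EE_8$. Away from finitely many primes, the overgroups of $E(\EE_8,R)$ in $\GL(248,R)$ are governed by triples of ideals, and $\EE_8(K)$ is maximal in $\mathrm P\Omega(248,K)$ for every infinite field $K$ of characteristic other than $2,3,5$.
\end{abstract}

\maketitle

The smallest representation of a Chevalley group of type $\EE_8$ is the adjoint one. Over an algebraically closed field of good characteristic, the only connected algebraic group strictly between $\EE_8$ and $\SL_{248}$ is $\SO_{248}$. We show that, up to normalizers, there are no further \emph{abstract} intermediate groups over any infinite field of good characteristic, and we find what replaces this list over semilocal rings. The proof handles the adjoint representations of all types at once.

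Our starting point is the paper \cite{LV} of Luzgarev and Vavilov, who computed the normalizer of $E(\EE_7,R)$ in $\GL(56,R)$ to prepare the ground for a description of this kind.

\section{Introduction}

The problem behind \cite{LV} is to list the subgroups of $\GL(N,R)$ that contain an elementary Chevalley group acting in an irreducible representation of dimension $N$. The expected answer is called the \emph{standard description}: every overgroup lies between a unique explicit perfect group and the normalizer of that group. A general formulation is given in \cite{LN}.

For connected algebraic overgroups over an algebraically closed field the answer is due to Dynkin \cite{Dy} and Seitz \cite{Se}. Over commutative rings, Vavilov and Petrov treated the vector representations of classical groups, see \cite{VP,Pe}. Luzgarev treated $\mathrm F_4$ inside $\EE_6$ \cite{Lu2}, and constructed perfect overgroups of $\EE_6$ and $\EE_7$ in their minimal representations \cite{Lu1}. Lubkov and Nekrasov studied levels for exterior powers \cite{LN}, and Lubkov obtained the standard description for the exterior square \cite{Lb}.

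In all these representations a long root element $x$ satisfies $(x-1)^2=0$. This fails in the adjoint representation, and in every representation of $\EE_8$. Except over fields where finite group theory (for example \cite{LP}) or a topology can be used, we know of no earlier description of abstract overgroups in this case, even for $\EE_8(\QQ)$.

Let $\Phi$ be a reduced irreducible root system of rank $l\ge2$. Put
$$
\mathsf b(\Phi)=6(l+1)\ \text{ for }\mathrm A_l,\qquad \mathsf b(\Phi)=30\ \text{ for }\mathrm G_2,\EE_8,\qquad \mathsf b(\Phi)=6\ \text{ otherwise.}
$$
A polynomial over $R$ is \emph{primitive} if its coefficients generate the unit ideal. Call $R$ \emph{$d$-rich} if every primitive polynomial in one variable of degree at most $d$ takes an invertible value. By the Chinese remainder theorem, a semilocal ring is $d$-rich if all its residue fields have more than $d$ elements. We say that $R$ has \emph{many units} if it is $d$-rich for all $d$; compare \cite{vdK}.

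Let $V=\fg$ be the Chevalley algebra of type $\Phi$ over $R$. Write $\gl=\gl(V)$, $\fa=\ad\fg$ and $E=E(\Phi,R)\le\GL(V)$. Let $\gl^\mu$ be the weight spaces of the split maximal torus of the Chevalley group in $\gl$. For a Lie $R$-subalgebra $L$ with $\fa\subseteq L\subseteq\gl$, put $L^\mu=L\cap\gl^\mu$ and
$$
E(L)=\langle\exp Y\mid Y\in L^\mu,\ \mu\ne0\rangle,\qquad N(L)=\{g\in\GL(V)\mid gLg^{-1}=L\}.
$$
We call such an $L$ a \emph{level} if $L=[L,L]$. Thus $\fa$ is a level and $E(\fa)=E$. The use of a Lie algebra as a level, with its stabilizer as the upper bound, follows Gvozdevsky's work on subsystem subgroups \cite{Gv}.

\begin{theorem}\label{main}
There is a constant $\mathsf d(\Phi)$ with the following property. Let $R$ be a $\mathsf d(\Phi)$-rich commutative ring in which $\mathsf b(\Phi)$ is invertible. Then for every subgroup $H$ of $\GL(V)$ containing $E(\Phi,R)$ there is a unique level $L$ such that
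$$
E(L)\le H\le N(L).
$$
Moreover, for every level $L$ the group $N(L)$ is the normalizer of $E(L)$ in $\GL(V)$.
\end{theorem}

For $\EE_8$ the levels can be listed. Below, the orthogonal groups are those of the Killing form.

\begin{theorem}\label{field}
Let $K$ be a field of characteristic other than $2,3,5$, either infinite or with more than $\mathsf d(\EE_8)$ elements. Every subgroup $H$ of $\GL(248,K)$ containing $\EE_8(K)$ satisfies one of
$$
H\le K^*\EE_8(K),\qquad \Omega(248,K)\le H\le\GO(248,K),\qquad \SL(248,K)\le H.
$$
In particular, $\EE_8(K)$ is a maximal subgroup of $\mathrm P\Omega(248,K)$.
\end{theorem}

Over $\QQ$ we have $\mathfrak{sl}_{248}=\fa\oplus M_1\oplus M_2\oplus M_3$, where the $M_i$ are absolutely irreducible $\EE_8$-modules of dimensions $30380$, $3875$ and $27000$. Here $\mathfrak{so}_{248}=\fa\oplus M_1$.

\begin{theorem}\label{ideals}
There is a positive multiple $m$ of $30$ such that this decomposition is defined over $\ZZ[1/m]$, and for every commutative $\ZZ[1/m]$-algebra $R$ the levels of type $\EE_8$ are exactly the modules
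$$
\fa\oplus AM_1\oplus BM_2\oplus CM_3,
$$
where $A,B,C$ are ideals of $R$ with $(B+C)^2\subseteq A$, $AB\subseteq C$ and $AC\subseteq B$.
\end{theorem}

Unlike the theorems of \cite{LV}, Theorem~\ref{main} is not proved for arbitrary commutative rings. Our argument divides by values of certain polynomials, and it says nothing about $\ZZ$ or polynomial rings. The constant $\mathsf d(\Phi)$ comes from an ultraproduct argument and is not computed. It plays no role when the residue fields of a semilocal ring are infinite.

The main step is to show that every tangent vector of nonzero weight to a rational curve in $H$ can be exponentiated inside $H$. We use two devices. First, every vector of $\fg$ has a large centralizer, and this gives curves in $H$ that fix a long root vector. Modulo that vector the corresponding root element is quadratic. Second, two quadratic one-parameter groups are controlled by continued fractions in $\SL_2$ over a finite $R$-algebra. The second device goes back to Bashkirov's work over fields \cite{Ba1,Ba2}. Together they reach only the components of high degree in $\gl$. Those components then let us replace a general pair of opposite root subgroups by a homogeneous pair, which gives the rest. The proof of Theorem~\ref{main} uses no classification of algebraic or finite subgroups.

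In \S2 we fix notation, and in \S3 we study levels. In \S4 we introduce curves and state the extraction theorem, Theorem~\ref{extract}. Its proof occupies \S\S5--8. Normality of $E(L)$ is proved in \S9, Theorem~\ref{main} in \S10, and Theorems~\ref{field} and~\ref{ideals} in \S11.

\section{The adjoint representation}

Until the end of \S10, $\mathsf b(\Phi)$ is invertible in $R$ and $R$ is at least $13$-rich. Then $R$ contains $13$ units with invertible differences, and a unit $\lambda_0$ such that $\lambda_0^j-1$ is invertible for $1\le j\le4$. Group commutators are $[x,y]=xyx^{-1}y^{-1}$.

Let $e_\alpha$ be the root vectors of a Chevalley basis and $\ft$ the Cartan subalgebra. Put $n_\alpha=\ad e_\alpha$, $\eta_\alpha=[n_\alpha,n_{-\alpha}]$ and $x_\alpha(a)=\exp(an_\alpha)$. The elements $w_\alpha(\lambda)$ and $h_\alpha(\lambda)$ have their usual meaning. The $h_\alpha(\lambda)$ generate a subgroup $T$ of $E$.

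A weight $\mu$ of $\gl$ satisfies $|\langle\mu,\gamma^\vee\rangle|\le4$ for every root $\gamma$. The only exception is a short root $\gamma$ of $\mathrm G_2$, where the bound is $6$. By the Vandermonde determinant, every $T$-invariant submodule of $\gl$ is therefore \emph{graded}, that is, the sum of its weight spaces. If $\mu\ne0$, then $j=\langle\mu,\gamma^\vee\rangle$ lies in $\{1,2,3,4\}$ for some long root $\gamma$. For $Y\in\gl^\mu$ we then have $Y^5=0$, so $\exp Y$ is defined, and
\begin{equation}\label{basic}
\exp(Y)\,\eta_\gamma\exp(-Y)=\eta_\gamma-jY,\qquad [h_\gamma(\lambda),\exp Y]=\exp\bigl((\lambda^j-1)Y\bigr).
\end{equation}

Let $\delta$ be the maximal root. We abbreviate
\begin{gather*}
e_\pm=e_{\pm\delta},\quad e_0=[e_+,e_-],\quad n=n_\delta,\quad f=n_{-\delta},\\
x(a)=x_\delta(a),\quad h(\lambda)=h_\delta(\lambda).
\end{gather*}
The coroot $\delta^\vee$ defines gradings by \emph{degree},
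$$
V=V_{-2}\oplus\dots\oplus V_2,\qquad \gl=\gl_{-4}\oplus\dots\oplus\gl_4 .
$$
Here $V_{\pm2}=Re_\pm$. The operators $n$ and $f$ give mutually inverse maps between $V_{-1}$ and $V_1$, and $ne_-=e_0$, $ne_0=-2e_+$. So $n^2V=Re_+$.

Call a matrix \emph{triangular} if it preserves every $V_{\ge j}$. Put $U=1+\gl_{>0}$ and $U^-=1+\gl_{<0}$. The map $\exp$ is a bijection from $\gl_{>0}$ to $U$. A \emph{Gauss decomposition} of $g$ is an expression $g=uyu_-$ with $u\in U$, $u_-\in U^-$ and $y$ of degree $0$. It is unique if it exists. All long roots are conjugate under $E$, so statements about $\delta$ apply to each of them.

We also need an element $\iota\in E$ with
$$
\iota^2=1,\qquad \iota e_+=\pm e_-,\qquad \iota V_j=V_{-j}.
$$
In type $\mathrm C_l$, including $\mathrm B_2$, take the product of $w_\gamma(1)$ over all positive long roots. Its square is central in the symplectic group, and so acts trivially on $V$. In the other types take $\iota=w_\delta(1)h_\beta(-1)$, where $\langle\delta,\beta^\vee\rangle=1$. Then $\iota^2$ is the value at $-1$ of the cocharacter $\delta^\vee+s_\delta\beta^\vee+\beta^\vee=2\beta^\vee$.

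\section{Levels}

In this section $L$ is any Lie subalgebra of $\gl$ containing $\fa$.

\begin{lemma}\label{exp}
We have $E\le E(L)\le N(L)$, and $L$ is graded. Also $N(L)\cap U\le E(L)$ and $N(L)\cap U^-\le E(L)$.
\end{lemma}

\begin{proof}
Let $Y\in L^\mu$ with $\mu\ne0$. A nonzero element of the root lattice is not minuscule, so $\langle\mu,\gamma^\vee\rangle\ge2$ for some root $\gamma$. Comparing weights, we see that $\exp(tY)X\exp(-tY)$ has degree at most $4$ in $t$ for every $X\in\gl$, or at most $6$ for $\mathrm G_2$. Its coefficients are therefore $(\ad Y)^kX/k!$, with $k!$ invertible. Hence $\exp Y$ normalizes $L$. In particular $T$ normalizes $L$, and $L$ is graded.

Let $u\in N(L)\cap U$, and let $Y\in\gl_j$ be the lowest term of $u-1$. The component of degree $j$ of $u\eta_\delta u^{-1}$ is $-jY$, so $Y\in L$. Multiply $u$ by the exponentials of the weight components of $-Y$. This increases $j$, and we conclude by induction. The case of $U^-$ is symmetric.
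\end{proof}

\begin{lemma}\label{perfect}
The algebra $[L,L]$ is generated by the spaces $L^\mu$ with $\mu\ne0$.
\end{lemma}

\begin{proof}
Let $L^\circ$ be the subalgebra they generate. It is an ideal of $L$ and contains $\fa$. It lies in $[L,L]$, because $L^\mu=[\eta_\gamma,L^\mu]$ for a suitable $\gamma$. We must show that $L/L^\circ$ is abelian.

Choose a subgroup $W'$ of the Weyl group, of order invertible in $R$, on which the complex reflection representation is multiplicity free. For $\mathrm B_l,\mathrm C_l,\mathrm D_l$ take all sign changes in the Weyl group. In the other types take the group generated by a Coxeter element; the exponents are distinct, and the Coxeter number divides a power of $\mathsf b(\Phi)$.

The elements $w_\alpha(1)$ make the Weyl group act on
$$
\gl^0=\End(\ft)\oplus\bigoplus_{\alpha}\End(Re_\alpha).
$$
The $W'$-invariants of this algebra commute with each other. Indeed, this holds over $\ZZ[1/\mathsf b(\Phi)]$ by the choice of $W'$, and taking invariants commutes with base change. The group $E$ acts trivially on $L/L^\circ$, since $[\fa,L]\subseteq L^\circ$. Averaging over $W'$, we can therefore represent every class of $L/L^\circ$ by an invariant element of $L^0$.
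\end{proof}

\begin{lemma}\label{gauss}
If $g=uyu_-$ is a Gauss decomposition and $g$ normalizes a graded submodule $M$ of $\gl$, then $u$, $y$ and $u_-$ normalize $M$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the algebra of endomorphisms of the module $\gl$ that preserve $M$. It contains the projections onto the $\gl_j$. By the Cayley--Hamilton theorem, if an element of $\mathcal A$ is invertible as an endomorphism, its inverse lies in $\mathcal A$. Now $\operatorname{Ad}g=\operatorname{Ad}u\operatorname{Ad}y\operatorname{Ad}u_-$ is the block Gauss decomposition of $\operatorname{Ad}g\in\mathcal A$. Block elimination computes its factors by sums, products and inversion of diagonal blocks, each completed by the identity on the other summands. So these factors and their inverses lie in $\mathcal A$.
\end{proof}

\section{Curves and their tangents}

\emph{In \S\S4--9 we assume that $R$ has many units.} Products of primitive polynomials are primitive, so finitely many primitive polynomials can be made invertible at once. The same holds in two variables, by a substitution $(t,t^k)$ with $k$ large.

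Let $S$ be the localization of $R[t]$ at $1+tR[t]$. It is a subring of $R[[t]]$, and an element of $S$ is a unit if its value at $0$ is one. A statement holds \emph{for almost all $r$} if there is $d\in1+tR[t]$ such that it holds for all $r\in R$ with $d(r)\in R^*$. An element of $S$ can be evaluated at almost all $r$.

\begin{lemma}\label{interp}
Let $M$ be a submodule of $R^k$, and let $F\in S^k$. If $F(r)\in M$ for almost all $r$, then all Taylor coefficients of $F$ lie in $M$.
\end{lemma}

\begin{proof}
Choose $d\in1+tR[t]$ such that $dF$ is a polynomial and $F(r)\in M$ whenever $d(r)$ is a unit. Choose $r_0,r_1,\dots$ successively so that $d(r_i)\prod_{j<i}(r_i-r_j)$ is a unit. By Vandermonde, the coefficients of $dF$ lie in $M$. Now multiply by the series $1/d$.
\end{proof}

Let $H$ be any subgroup of $\GL(V)$. A \emph{curve in $H$} is an element $c\in\GL(V\otimes S)$ such that $c(r)\in H$ for almost all $r$. Curves in $H$ form a group. It contains $H$, and it contains $E(\Phi,S)$ if $E\le H$. The \emph{tangent} of $c$ is
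$$
\dot c=\frac{dc}{dt}(0)\,c(0)^{-1},\qquad\text{so that}\qquad (c_1c_2)^{\textstyle\cdot}=\dot c_1+c_1(0)\,\dot c_2\,c_1(0)^{-1}.
$$
Replacing $c$ by $c\,c(0)^{-1}$ does not change the tangent. After this replacement $c$ has a Gauss decomposition over $S$, with all factors equal to $1$ at $t=0$.

Let $\cT(H)$ be the set of tangents of curves in $H$. It is an $R$-module, as we see by multiplying curves and substituting $at$ for $t$. It is invariant under the normalizer of $H$. Lemma~\ref{interp}, applied to $cXc^{-1}$, shows that it is a Lie algebra. If $E\le H$, then $\cT(H)$ contains $\fa$ and all its $H$-conjugates.

\begin{lemma}\label{unip}
Let $\Gamma$ be a subgroup of $U$ normalized by $T$. Then $\log\Gamma$ is a graded $R$-submodule of $\gl_{>0}$, and it contains $\cT(\Gamma)$.
\end{lemma}

\begin{proof}
The subgroups $U_j=1+\gl_{\ge j}$ form a central series of $U$. The image of $\Gamma\cap U_j$ in $U_j/U_{j+1}=\gl_j$ is stable under multiplication by $6^{-j}$, since $h(1/6)$ normalizes $\Gamma$. So this image is divisible by $6$. By successive approximation along the series, every element of $\Gamma$ has a sixth root in $\Gamma$.

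In nilpotency class at most $4$, Lazard's inversion of the Campbell--Hausdorff formula writes $\exp(X+Y)$ as a group word in $\exp X$ and $\exp Y$ with exponents in $\ZZ[1/6]$; see \cite{La} or \cite[Ch.~10]{Kh}. Hence $\log\Gamma$ is an additive group.

Let $X=X_1+\dots+X_k\in\log\Gamma$ with $X_j\in\gl_j$, and let $r\in R$. The polynomial $F(\lambda)=\sum\lambda^jX_j$ takes values in $\log\Gamma$ at all units. Its $k$-fold finite difference with steps $r,1,\dots,1$ equals $k!\,rX_k$. We can choose $\lambda$ so that all arguments in this difference are units. Thus $RX_k\subseteq\log\Gamma$. By induction on $k$, the group $\log\Gamma$ is a submodule. It is graded because it is $T$-invariant.

For the last claim, apply Lemma~\ref{interp} to $\log c$, where $c$ is a curve in $\Gamma$ with $c(0)=1$.
\end{proof}

From now until the end of \S8 we fix a group $H$ with $E\le H\le\GL(V)$, and put
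$$
\cT=\cT(H),\qquad \cL=\log(H\cap U).
$$
Both are graded modules. The technical core of the paper is the following statement.

\begin{theorem}\label{extract}
If $R$ has many units, then $\cT_j\subseteq\cL$ for all $j>0$.
\end{theorem}

By the next lemma, it is enough to make curves triangular without losing their tangents.

\begin{lemma}\label{triang}
If $c$ is a triangular curve in $H$, then all components of $\dot c$ of positive degree lie in $\cL$.
\end{lemma}

\begin{proof}
We may assume that $c(0)=1$. Then $[c,h(\lambda_0)]$ is a curve in $H\cap U$, with tangent $\sum_j(1-\lambda_0^j)\dot c_j$. Apply Lemma~\ref{unip}.
\end{proof}

\section{Continued fractions}

In this section $S$ denotes any commutative ring in which $2$ is invertible. By a \emph{word} over $S$ we mean an expression
$$
D(\nu,\nu')=\exp(a_1\nu)\exp(b_1\nu')\cdots\exp(a_k\nu)\exp(b_k\nu'),\qquad a_i,b_i\in S,
$$
into which we substitute operators with zero cube. Let $z$ be a variable, and substitute
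$$
\nu=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad \nu'=\begin{pmatrix}0&0\\z&0\end{pmatrix}.
$$
We obtain a matrix in $\SL(2,S[z])$. Write its first column as $(P,zQ)^t$. Left multiplication by $\exp(a\nu)$ replaces $P$ by $P+azQ$. Left multiplication by $\exp(b\nu')$ replaces $Q$ by $Q+bP$. In particular,
\begin{equation}\label{low}
Q(0)=\sum_ib_i,\qquad P\equiv1+z\sum_{j\le i}a_jb_i\pmod{z^2}.
\end{equation}

\begin{lemma}\label{cf}
Let $\chi=z^m+c_1z^{m-1}+\dots+c_m$ with $m\ge1$, where the $c_i$ are variables, and let $s$ be one more variable. There are a polynomial $\Pi\in1+s\ZZ[s,c_1,\dots,c_m]$ and a word $D_{\chi,s}$ with coefficients in $\ZZ[s,c_1,\dots,c_m,1/\Pi]$ for which
$$
P\equiv1+sz\pmod{z\chi},\qquad Q\equiv0\pmod\chi .
$$
\end{lemma}

\begin{proof}
We work in the localization at all polynomials congruent to $1$ modulo $s$, and take a common denominator $\Pi$ at the end. Let $D_k=(\exp\nu\exp\nu')^k$, with polynomials $P_k,Q_k$. Then $P_0=1$, $Q_0=0$, and
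$$
Q_k=Q_{k-1}+P_{k-1},\qquad P_k=P_{k-1}+zQ_k.
$$
For $k\ge1$ these polynomials are monic, of degrees $\deg P_k=k$ and $\deg Q_k=k-1$.

Suppose that $P(0)=1$, $\deg P\le k$, $\deg Q\le k-1$ and $(P,Q)\equiv(P_k,Q_k)\pmod s$. We claim that $(P,Q)$ comes from a word. For $k=0$ this is clear. For $k\ge1$ the leading coefficients of $P$ and $Q$ are congruent to $1$ modulo $s$, so they are units. Hence there is $a\equiv1$ such that $P^*=P-azQ$ has degree at most $k-1$. Then there is $b\equiv1$ such that $Q^*=Q-bP^*$ has degree less than $k-1$. The pair $(P^*,Q^*)$ satisfies the hypotheses for $k-1$, and the claim follows.

Take $k=m+1$. Add to $P_k$ the remainder of $szP_k$ modulo $z\chi$, and add to $Q_k$ the remainder of $szQ_k$ modulo $\chi$. By the claim, the new pair comes from a word $D$. Modulo $z\chi$, the first column of $D$ is $1+sz$ times that of $D_k$. So $D_{\chi,s}=D_k^{-1}D$ has the required property.
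\end{proof}

We shall specialize $\chi$ to a monic polynomial over the ring $S$ of \S4, and $s$ to an element of $R$. The value of $\Pi$ at $t=0$ is then a primitive polynomial in $s$. So we can always choose $s$ such that $D_{\chi,s}$ is defined and any other given primitive polynomial in $s$ is invertible. If the coefficients of $\chi$ are constant modulo $t^2$, then so are the coefficients of $D_{\chi,s}$.

\begin{lemma}\label{quad}
Let $\nu,\nu'$ be endomorphisms of a free $S$-module of finite rank, with $\nu^2=\nu'^2=0$. Put $Z=\nu\nu'+\nu'\nu$. If the characteristic polynomial of $Z$ divides $\chi$, then $D=D_{\chi,s}(\nu,\nu')$ satisfies
$$
D\nu=\nu D^{-1}=\nu(1+sZ).
$$
In particular, $D$ preserves the image of $\nu$, and $D^{-1}$ preserves the kernel of $\nu$.
\end{lemma}

\begin{proof}
The element $Z$ commutes with $\nu$ and $\nu'$, and $Z\nu=\nu\nu'\nu$. By the rules for $P$ and $Q$, every word satisfies $D\nu=P(Z)\nu+Q(Z)\nu'\nu$. This identity holds in the algebra defined by the relations $\nu^2=\nu'^2=0$. The anti-automorphism of that algebra which changes the signs of $\nu$ and $\nu'$ fixes $Z$ and inverts $D$. So $\nu D^{-1}=P(Z)\nu-Q(Z)\nu\nu'$. Finally, $\chi(Z)=0$.
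\end{proof}

Note that if an invertible matrix preserves a direct summand, then so does its inverse.

\begin{lemma}\label{cubic}
Let $M=M_{-2}\oplus\dots\oplus M_2$ be a graded $S$-module, and let $\nu,\nu'$ have degrees $2,-2$. Suppose that for some $p,q\in S$
$$
\nu\nu'=p\ \text{ on }M_2,\qquad \nu'\nu=p\ \text{ on }M_{-2},\qquad \nu^2\nu'^2=4q\ \text{ on }M_2 .
$$
If $z^2-pz+q$ divides the polynomial $Q$ of a word $D$, then $D(\nu,\nu')$ preserves $M_2$.
\end{lemma}

\begin{proof}
Let $m_0\in M_2$, and put $m_1=\nu'm_0$, $m_2=\nu\nu'^2m_0$, $m_3=\nu'^2m_0$. Then
$$
\nu:(m_0,m_1,m_2,m_3)\mapsto(0,\,pm_0,\,4qm_0,\,m_2),
$$
$$
\nu':(m_0,m_1,m_2,m_3)\mapsto(m_1,\,m_3,\,pm_3,\,0).
$$
So $Dm_0=\sum\xi_im_i$, where the $\xi_i$ are universal polynomials over $\ZZ[1/2]$ in $p$, $q$ and the coefficients of the word.

We compute them in a model. Let $z_1,z_2$ be variables, and take the tensor product of the two-dimensional modules above with $z=z_1$ and $z=z_2$. Let $v_+,v_-$ be the standard basis, and let $m_0=v_+\otimes v_+$. The hypotheses hold with $p=z_1+z_2$ and $q=z_1z_2$. The vectors $m_0$ and
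\begin{gather*}
m_1=z_1v_-\otimes v_++z_2v_+\otimes v_-,\\
m_2=2q(v_-\otimes v_++v_+\otimes v_-),\qquad m_3=2q\,v_-\otimes v_-
\end{gather*}
are linearly independent. Also
$$
Dm_0=\bigl(P(z_1)v_++z_1Q(z_1)v_-\bigr)\otimes\bigl(P(z_2)v_++z_2Q(z_2)v_-\bigr).
$$
Let $\pi_0+\pi_1z$ and $\rho_0+\rho_1z$ be the remainders of $P$ and $Q$ modulo $z^2-pz+q$. Comparing coefficients gives
\begin{gather*}
\xi_1=\rho_0\pi_0+p\rho_1\pi_0+q\rho_1\pi_1,\\
2\xi_2=\rho_0\pi_1-\rho_1\pi_0,\qquad 2\xi_3=\rho_0^2+p\rho_0\rho_1+q\rho_1^2 .
\end{gather*}
Since $p$ and $q$ are algebraically independent in the model, these identities hold in general. All three expressions vanish when $\rho_0=\rho_1=0$.
\end{proof}

\section{The stabilizer of a root vector}

We need an element of the centralizer of $v\in\fg$ that depends regularly on $v$ near the very singular point $e_+$. The construction is a norm from the Weyl group cover, in the spirit of the theory of regular centralizers \cite[\S2]{Ng}. We give a direct proof.

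Let $G$ be the simply connected Chevalley--Demazure scheme over $\Lambda=\ZZ[1/\mathsf b(\Phi)]$. In the next lemma we regard $\fg$ as an affine space over $\Lambda$.

\begin{lemma}\label{kappa}
There are a polynomial $\Delta$ on $\fg$ with $\Delta(e_+)=1$, and a morphism $\kappa$ from the open set $\fg_\Delta$, where $\Delta$ is invertible, to $G$, such that
$$
\kappa(v)v=v,\qquad \kappa(e_+)=x(\varepsilon)\ \text{ for some }\varepsilon\in\Lambda^*.
$$
\end{lemma}

\begin{proof}
Let $M$ be the integral Weyl module of the vector representation if $\Phi$ is classical, and of the minimal representation if $\Phi$ is exceptional. Its nonzero weights have multiplicity one and form one Weyl orbit $\Omega$. Identify weights with coweights by an invariant form, and for $\mu\in\Omega$ let $\mu^\flat$ be the shortest nonzero element of the coroot lattice on the ray of $\mu$. Put
$$
\Delta(v)=\det(1+v\mid M),\qquad k(v_0)=\prod_{\mu\in\Omega}\mu^\flat\bigl(1+\mu(v_0)\bigr)\quad(v_0\in\ft_\Delta).
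$$
The map $k$ takes values in the maximal torus and commutes with the Weyl group. Its differential at $0$ is therefore a scalar. Taking the trace, we find that this scalar is $\varepsilon=|\Omega|\langle\mu,\mu^\flat\rangle/l$:
$$
\begin{array}{c|ccccccccc}
\Phi&\mathrm A_l&\mathrm B_l&\mathrm C_l&\mathrm D_l&\EE_6&\EE_7&\EE_8&\mathrm F_4&\mathrm G_2\\ \hline
\varepsilon&l+1&4&2&4&18&24&60&12&6
\end{array}
$$
Thus $\varepsilon\in\Lambda^*$. Over $\QQ$, the rule $gv_0\mapsto gk(v_0)g^{-1}$ on regular semisimple elements defines an equivariant rational map $\kappa$ with $\kappa(v)v=v$. We show that it is regular on $\fg_\Delta$.

First restrict $\kappa$ to the standard Borel subalgebra $\fb$. Let $v_0$ denote the $\ft$-component of $v\in\fb_\Delta$. Where all $\alpha(v_0)$ are invertible, we have $v=uv_0$ for a unique $u$ in the unipotent radical of the Borel subgroup. This $u$ is regular in $v$, and $\kappa(v)=uk(v_0)u^{-1}$. By normality of $\fb_\Delta$, it remains to consider the generic point of each divisor $\alpha(v_0)=0$, $\alpha>0$.

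In the local ring of that point all other $\beta(v_0)$, $\beta>0$, are units. Removing root components in order of height, we conjugate $v$ over this ring to an element $v_0+\xi e_\alpha$. This element equals $x_\alpha(-\xi/\alpha(v_0))v_0$, so
\begin{equation}\label{wall}
\kappa(v_0+\xi e_\alpha)=x_\alpha\Bigl(\xi\,\frac{\alpha(k(v_0))-1}{\alpha(v_0)}\Bigr)k(v_0).
\end{equation}
If $\alpha(v_0)=0$, the factors of $\alpha(k(v_0))$ that come from $\mu$ and $s_\alpha\mu$ cancel. Hence the fraction in \eqref{wall} is regular, and $\kappa$ is regular on $\fb_\Delta$.

It follows that the pullback of $\kappa$ along the action map $G\times\fb_\Delta\to\fg_\Delta$ is regular. This map is surjective, since over an algebraically closed field every element of $\fg$ lies in a Borel subalgebra \cite[14.25]{Bo}. Write a coordinate of $\kappa$ as $F_1/F_2$ in lowest terms in the factorial ring of functions on $\fg_\Delta$. By surjectivity, $F_1$ vanishes wherever $F_2$ does. So $F_2$ is a unit.

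Finally, take $\alpha=\delta$ and $\xi=1$ in \eqref{wall}, and let $v_0$ tend to $0$. This gives $\kappa(e_+)=x(\varepsilon)$.
\end{proof}

Let $H^+$ be the stabilizer of $e_+$ in $H$, and put $\cT^+=\cT(H^+)$. This module is graded, because $T$ normalizes $H^+$. By Lemma~\ref{interp}, a curve in $H^+$ fixes $e_+$ identically.

\begin{lemma}\label{stab}
If $X\in\cT_j$, then $[n,X]\in\cT^+_{j+2}+\fa_{j+2}$.
\end{lemma}

\begin{proof}
Let $g$ be a curve in $H$ with $g(0)=1$ and $\dot g=X$. The element $\tau=\kappa(g^{-1}e_+)$ of $G(S)$ is defined, and $\tau(0)=x(\varepsilon)$. Since $\tau x(-\varepsilon)$ is congruent to $1$ modulo $t$, it lies in the big cell of $G$. As $G$ is simply connected, it follows that $\tau$ acts on $V\otimes S$ as an element of $E(\Phi,S)$. So $g\tau g^{-1}$ is a curve in $H^+$. Its tangent is
$$
X-x(\varepsilon)Xx(-\varepsilon)+\dot\tau,\qquad \dot\tau\in\fa .
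$$
Take the component of degree $j+2$.
\end{proof}

\section{Extraction in degrees 3 and 4}

Consider the flag of submodules
$$
F_1=V_2\ \subset\ F_2=V_{\ge1}+Re_0\ \subset\ F_3=V_{\ge0}.
$$
On $V/F_1$ the operator $n$ has square zero, image $F_2/F_1$ and kernel $F_3/F_1$. We use the same letters after extending scalars to $S$.

\begin{lemma}\label{flag}
Let $Y\in\cT^+_j$ with $j\in\{-1,0\}$. There is a curve in $H$ that preserves $F_1,F_2,F_3$ and whose tangent is a unit multiple of $[n,[n,Y]]$.
\end{lemma}

\begin{proof}
Let $c$ be a curve in $H^+$ with $c(0)=1$ and $\dot c=Y$. Put $n'=cnc^{-1}$. Both $n$ and $n'$ have square zero on $V/F_1$. On this quotient, modulo $t^2$,
$$
Z=nn'+n'n\equiv t\bigl(n[Y,n]+[Y,n]n\bigr)=0 .
$$
So the characteristic polynomial $\chi$ of $Z$ is congruent to $z^m$ modulo $t^2$, where $m$ is the rank of $V/F_1$. Choose $s\in R^*$ for which $D_{\chi,s}$ is defined. Then
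$$
D=D_{\chi,s}(n,n')=\prod_ix(a_i)\,c\,x(b_i)\,c^{-1}
$$
is a curve in $H^+$. By Lemma~\ref{quad} it preserves $F_2$ and $F_3$.

The coefficients $a_i,b_i$ are constant modulo $t^2$. In the rest of the proof these letters denote their values at $t=0$. Put $\sigma_i=\sum_{k\le i}a_k+\sum_{k<i}b_k$. Then
$$
\dot D=\sum_i\bigl(\operatorname{Ad}x(\sigma_i)-\operatorname{Ad}x(\sigma_i+b_i)\bigr)Y .
$$
We have $(\ad n)^3Y=0$, since this element has degree at least $5$. Therefore
$$
\dot D=-\Bigl(\sum_ib_i\Bigr)[n,Y]-\Bigl(\sum_{k\le i}a_kb_i+\frac12\Bigl(\sum_ib_i\Bigr)^2\Bigr)[n,[n,Y]].
$$
At $t=0$ we have $\chi=z^m$. By \eqref{low} and Lemma~\ref{cf}, $\sum b_i=0$ and $\sum_{k\le i}a_kb_i=s$. So $\dot D=-s[n,[n,Y]]$.
\end{proof}

\begin{lemma}\label{refine}
Let $c$ be a curve in $H$ that preserves $F_1,F_2,F_3$. If $\dot c\in\gl_k$ with $k\in\{3,4\}$, then $\dot c\in\cL$.
\end{lemma}

\begin{proof}
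We may assume that $c(0)=1$. To make $c$ triangular, we must make it preserve two more submodules, $V_{\ge1}$ and $V_{\ge-1}$. They correspond to hyperplanes in
$$
F_2/F_1=V_1\oplus Se_0\qquad\text{and}\qquad V/F_3=V_{-1}\oplus Se_-.
$$
Let $B$ be either of these quotients. Let $v$ be $e_0$ or $e_-$ respectively, and let $\psi$ be the coordinate of $v$ on $B$. Up to a scalar, $\rho(\lambda)=h(\lambda^{-1})$ acts on $B$ as $1+(\lambda-1)v\otimes\psi$. The curve $c$ acts on $B$ as the identity modulo $t^2$.

Put $\psi'=\psi c^{-1}$ and $\zeta=\psi(cv)\psi'(v)$, so that $\zeta\equiv1\pmod{t^2}$. Consider
$$
w=c\rho(\lambda_1)c^{-1}\cdot\rho(\lambda_2)\cdot c\rho(\lambda_3)c^{-1}.
$$
Up to a scalar, direct multiplication gives
$$
\psi w=\beta\psi+\bigl(\beta(\lambda_3-1)+(\lambda_1-1)\lambda_3\bigr)\psi(cv)\,\psi',
$$
where $\beta=\lambda_2+(\lambda_1-1)(\lambda_2-1)\zeta$. So $w$ preserves $\ker\psi$ if $\lambda_3=\beta/(\beta+\lambda_1-1)$.

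Take $\lambda_1=\mu_1$ and $\lambda_2=\mu_2/\mu_1$, where $\mu_1$, $\mu_2$ and $\mu_3=1-\mu_1+\mu_2$ are units of $R$. Then $\lambda_3$ is a unit of $S$, congruent to $\mu_3/\mu_2$ modulo $t^2$. Thus $w$ is a curve in $H$, and
$$
\dot w=\bigl(1-\mu_1^{-k}+\mu_2^{-k}-\mu_3^{-k}\bigr)\dot c .
$$
The factor in brackets, multiplied by $(\mu_1\mu_2\mu_3)^k$, is a polynomial in $\mu_1,\mu_2$. It is primitive, because at $\mu_1=0$ it equals $-\mu_2^k(1+\mu_2)^k$. So we can make this factor a unit.

The curve $w$ preserves every submodule preserved by $c$ and by all $\rho(\lambda)$. We may therefore apply the construction to the two quotients in turn. The result is a triangular curve whose tangent is a unit multiple of $\dot c$. Now use Lemma~\ref{triang}.
\end{proof}

\begin{lemma}\label{high}
We have $\cT_3+\cT_4\subseteq\cL$.
\end{lemma}

\begin{proof}
Let $X\in\cT_k$ with $k\in\{3,4\}$, and put $X'=(\ad f)^3X\in\cT_{k-6}$. Since $[n,X]=0$, the $\mathfrak{sl}_2$ relations show that $(\ad n)^3X'$ is $36X$ for $k=3$ and $144X$ for $k=4$. By Lemma~\ref{stab}, $[n,X']=Y+Y'$ with $Y\in\cT^+_{k-4}$ and $Y'\in\fa_{k-4}$. We have $(\ad n)^2Y'\in\fa_k=0$. So $X$ is a unit multiple of $[n,[n,Y]]$, which lies in $\cL$ by Lemmas~\ref{flag} and~\ref{refine}.
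\end{proof}

\section{Extraction in degrees 1 and 2}

\begin{proof}[Proof of Theorem~\ref{extract}]
By Lemma~\ref{high} it remains to treat $X\in\cT_k$ with $k\in\{1,2\}$. Let $c$ be a curve in $H$ with $c(0)=1$ and $\dot c=X$. Put $g=c\,\iota\,c^{-1}\iota$. Then $\iota g^{-1}\iota=g$ and $\dot g=X-\iota X\iota$. Let $g=uyu_-$ be the Gauss decomposition of $g$. By its uniqueness,
\begin{equation}\label{sym}
\iota y^{-1}\iota=y,\qquad u\equiv1+tX\pmod{t^2},\qquad y\equiv1\pmod{t^2}.
\end{equation}
Put $f'=yfy^{-1}$. This operator is homogeneous of degree $-2$.

\smallskip
\emph{Step 1. For every word $D$ over $S$, the element $uD(n,f')u^{-1}$ is a curve in $H$.}

By Lemma~\ref{gauss}, $u(r)$ and $u_-(r)$ normalize $\cT$ for almost all $r$. For such $r$ we have $u(r)nu(r)^{-1}=n+Y$ with $Y\in\cT_3+\cT_4$. By degree, $nY=Yn=0$. So Lemma~\ref{high} gives
$$
u(r)x(a)u(r)^{-1}=x(a)\exp(aY)\in H\qquad(a\in R).
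$$
Hence $ux(a)u^{-1}$ is a curve in $H$ for every $a\in S$. The same argument for the root $-\delta$ shows that $u_-^{-1}x_{-\delta}(b)u_-$ is a curve in $H$ for every $b\in S$. Its conjugate by $g$ is $u\exp(bf')u^{-1}$.

\smallskip
\emph{Step 2. A triangular word.}

Define $p,q\in S$ by $nf'e_+=pe_+$ and $n^2f'^2e_+=4qe_+$. The first equation says that $nyfy^{-1}$ acts on $V_2$ as $p$. Conjugating by $\iota$ and using \eqref{sym}, we see that $fy^{-1}ny$ acts on $V_{-2}$ as $p$. Conjugating by $y$, we obtain
$$
f'ne_-=pe_- .
$$
Also $f'^2n^2e_-=4qe_-$, because both $4q$ and this scalar equal $\tr(n^2f'^2)$. Thus Lemma~\ref{cubic} applies to the pair $(n,f')$ on $V$. With the same $p$ and $q$, it applies to the contragredient pair $(-n^*,-f'^*)$ on $V^*$.

On $V_{\rm odd}=V_{-1}\oplus V_1$ both $n$ and $f'$ have square zero. Let $\chi$ be the product of $z^2-pz+q$ and the characteristic polynomial of $nf'+f'n$ on $V_{\rm odd}$. Modulo $t^2$ we have $f'\equiv f$. Hence $p\equiv2$, $q\equiv1$, and $nf'+f'n\equiv1$ on $V_{\rm odd}$. So $\chi$ is congruent to a power of $z-1$.

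Choose $s\in R$ such that $D_{\chi,s}$ is defined and both $1+s$ and $1-(1+s)^k$ are units. Put $D=D_{\chi,s}(n,f')$. This matrix preserves $V_{\rm odd}$ and $V_{\rm even}=V_{-2}\oplus V_0\oplus V_2$. By Lemma~\ref{quad} it preserves $V_1$. By Lemma~\ref{cubic} it preserves $V_2$ and, by duality, $V_{\ge-1}$. Therefore $D$ is triangular.

\smallskip
\emph{Step 3. The tangent.}

Modulo $t^2$, the matrix $D$ is constant. Its value $D(0)$ is the image, in the root subgroup $\SL_2$ of $\delta$, of the $2\times2$ matrix of the word at $t=0$, $z=1$. By Lemma~\ref{cf}, that matrix has first column $(1+s,0)^t$. So $D(0)\in h(1+s)x(R)$.

By Steps 1 and 2, $uDu^{-1}$ is a triangular curve in $H$. By \eqref{sym}, its tangent is $X-D(0)XD(0)^{-1}$. The component of degree $k$ of this tangent is $(1-(1+s)^k)X$. Lemma~\ref{triang} now gives $X\in\cL$.
\end{proof}

\section{Normality of the group $E(L)$}

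The end of the next proof is a variant of Tits' simplicity argument \cite{Ti}.

\begin{theorem}\label{normal}
Suppose that $R$ has many units, and let $L$ be a Lie subalgebra of $\gl$ containing $\fa$. Then $N(L)$ normalizes $E(L)$.
\end{theorem}

\begin{proof}
Let $c$ be a curve in $N(L)$ with $c(0)=1$, and let $c=uyu_-$ be its Gauss decomposition. By Lemmas~\ref{gauss} and~\ref{exp}, $u$ and $u_-$ are curves in $E(L)$, and $y$ is a curve in $N(L)$. Decompose $y$ in the same way with respect to another long root. Block elimination shows that the new factors still preserve the first grading. After running through $l$ independent long roots, we find that $c(r)\in E(L)y_0(r)E(L)$ for almost all $r$, where $y_0(r)\in N(L)$ preserves every weight space of $V$. Such an element normalizes every $L^\mu$. Hence $c(r)$ normalizes $E(L)$ for almost all $r$.

Fix $g\in N(L)$ and put $E'=gE(L)g^{-1}$. Apply the last conclusion to the curve $g^{-1}\exp(tY)g$, where $Y\in L^\mu$ and $\mu\ne0$. For $d\in1+tR[t]$ the polynomial $d(t)d(1-t)$ is primitive. So $1$ is the sum of two values of $t$ at which the conclusion holds, and $g^{-1}\exp(Y)g$ normalizes $E(L)$. Thus $E(L)$ normalizes $E'$.

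The Lie algebra $\cT(E(L))$ contains all $L^\mu$ with $\mu\ne0$, so it contains $[L,L]$ by Lemma~\ref{perfect}. As $g$ normalizes $[L,L]$, the same is true of $\cT(E')$. Hence there is a curve $c$ in $E'$ with $c(0)=1$ and $\dot c=n$. Write $c=uyu_-$, and put $h=h(2)$. Then
$$
c^{-1}hch^{-1}=u_-^{-1}\cdot v\cdot hu_-h^{-1},\qquad\text{where } v=y^{-1}u^{-1}huh^{-1}y .
$$
The left side is a curve in $E'$, and $u_-$ is a curve in $U_L^-=U^-\cap E(L)$. Therefore $v$ is a curve in the group $\Gamma=U\cap E'U_L^-$, which is normalized by $T$. Since $\dot v=3n$, Lemma~\ref{unip} gives $x(R)\le\Gamma$.

So the group $\langle x_\delta(R),x_{-\delta}(R)\rangle$ lies in $E'U_L^-$. This group is perfect, by \eqref{basic} with $\lambda=2$, whereas $E'U_L^-/E'$ is nilpotent. Hence it lies in $E'$. Conjugating by $E$, we see that $E'$ contains $h_\gamma(\lambda_0)$ for all long roots $\gamma$. By \eqref{basic} again, $E'$ contains all generators of $E(L)$. Thus $E(L)\le gE(L)g^{-1}$ for every $g\in N(L)$.
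\end{proof}

\section{Proof of Theorem~\ref{main}}

We first weaken the assumption on units. Consider two properties of a ring $R$ in which $\mathsf b(\Phi)$ is invertible.
\begin{itemize}
\item[(A)] For every $H$ with $E\le H\le\GL(V)$, the set $\log(H\cap U)$ is an $R$-submodule. It contains all weight components of positive degree of $gXg^{-1}$, for $g\in H$ and $X\in\fa$.
\item[(B)] For every Lie subalgebra $L$ of $\gl$ containing $\fa$, the group $N(L)$ normalizes $E(L)$.
\end{itemize}
If $R$ has many units, they hold by Lemma~\ref{unip} and Theorems~\ref{extract} and~\ref{normal}.

\begin{lemma}\label{ultra}
There is $\mathsf d(\Phi)\ge13$ such that {\rm(A)} and {\rm(B)} hold for all $\mathsf d(\Phi)$-rich rings in which $\mathsf b(\Phi)$ is invertible.
\end{lemma}

\begin{proof}
Otherwise one of the two properties fails for some $k$-rich ring $R_k$, for every $k$. Being $d$-rich is a first-order condition. So a nonprincipal ultraproduct $\widetilde R$ of the $R_k$ has many units.

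Suppose that (A) fails for groups $H_k$. Their ultraproduct contains $E(\Phi,\widetilde R)$. The conclusion of (A) is a first-order statement about the pair $(R,H)$, so it fails for this ultraproduct. This is a contradiction.

Suppose that (B) fails for algebras $L_k$. Then $g_k\exp(Y_k)g_k^{-1}\notin E(L_k)$ for some $g_k\in N(L_k)$ and $Y_k\in L_k^\mu$. We may assume that $\mu\neq0$ does not depend on $k$. Let $\widetilde L,g,Y$ be the ultraproducts of these data. By (B) for $\widetilde R$, the element $g\exp(Y)g^{-1}$ lies in $E(\widetilde L)$. But this group is contained in the ultraproduct of the $E(L_k)$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For an overgroup $H$ of $E$ put
$$
L(H)=\sum_{g\in H}g\fa g^{-1}.
$$
This module is $H$-invariant. For $X\in L(H)$, the element $[n_\alpha,X]$ is the linear coefficient of the polynomial $x_\alpha(t)Xx_\alpha(-t)$, which has degree at most $6$. By Vandermonde, $[\fa,L(H)]\subseteq L(H)$. Conjugating by $H$, we see that $L(H)$ is a Lie algebra. It is perfect because $\fa$ is. So $L(H)$ is a level, and $H\le N(L(H))$.

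Every nonzero weight is conjugate under the Weyl group to a weight of positive degree. So (A) gives $E(L(H))\le H$. This proves existence.

Now let $L$ be any level with $E(L)\le H$. By \eqref{basic}, $L(H)$ contains all $L^\mu$ with $\mu\ne0$. By Lemma~\ref{perfect}, $L\subseteq L(H)$. If also $H\le N(L)$, then clearly $L(H)\subseteq L$. This proves uniqueness.

Finally, let $L$ be a level and let $H$ be the normalizer of $E(L)$. By (B), $N(L)\le H$. Let $Y\in L(H)^\mu$ with $\mu\ne0$. Then $\exp Y\in H$, so $[h_\gamma(\lambda_0),\exp Y]$ lies in $E(L)\le N(L)$ for every root $\gamma$. The two formulas \eqref{basic} give $Y\in L$. By Lemma~\ref{perfect}, $L(H)=L$, and so $H\le N(L)$.
\end{proof}

\section{Proofs of Theorems~\ref{field} and~\ref{ideals}}

In this section $\Phi=\EE_8$.

\begin{lemma}\label{three}
Over a field $K$ of characteristic other than $2,3,5$, the levels are $\fa$, $\mathfrak{so}_{248}$ and $\mathfrak{sl}_{248}$.
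\end{lemma}

\begin{proof}
Extension of scalars takes levels to levels, so we may assume that $K$ is algebraically closed. Let $L$ be a level and put $J=E(L)$. This is a closed connected subgroup \cite[2.2]{Bo}. It is perfect by \eqref{basic} and irreducible on $V$, so it is semisimple. By \S10, $L$ is spanned by the $J$-conjugates of $\fa$.

We use two facts, see \cite{Lue}. A nontrivial module for $\EE_8$ has dimension at least $248$. For a classical simple group of rank at least $9$ in characteristic other than $2$, the nontrivial irreducible modules of least dimension are the Frobenius twists of the natural module and of its dual.

The inclusion of $\EE_8$ lifts to the simply connected cover of $J$. If $J$ were not simple, $V$ would be a tensor product of modules of smaller dimension, and $\EE_8$ would act trivially on each of them. So $J$ is simple. If $J\ne E$, then $\dim J>248$ and $J$ is classical. Its natural module is nontrivial for $\EE_8$, so it has dimension exactly $248$. Hence $J$ is $\SL(V)$, or the connected isometry group of a nondegenerate bilinear form on $V$. Such a form is $E$-invariant, so it is proportional to the Killing form.

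Thus $J$ is $E$, $\SO(V)$ or $\SL(V)$. In each case, a noncentral $J$-submodule of the Lie algebra of $J$ is the whole Lie algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{field}]
Apply Theorem~\ref{main} and Lemma~\ref{three}. An element of $N(\fa)$ induces an automorphism of $\fg$, and by Schur's lemma it is a scalar multiple of that automorphism. The automorphism group of $\fg$ is $\EE_8(K)$ by \cite{St}. So $N(\fa)=K^*\EE_8(K)$.

Next, $N(\mathfrak{so}_{248})=\GO(248,K)$ and $N(\mathfrak{sl}_{248})=\GL(248,K)$. In each of these groups, the corresponding $E(L)$ is a nontrivial perfect normal subgroup. The Killing form is isotropic, so the classical simplicity theorems \cite[Ch.~II]{Di} identify these subgroups as $\Omega(248,K)$ and $\SL(248,K)$.

For the last assertion, note that an orthogonal element of $K^*\EE_8(K)$ lies in $\pm\EE_8(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ideals}]
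We first work over $\QQ$. The modules $M_2$ and $M_3$ consist of self-adjoint operators, and $\fa$ and $M_1$ of skew ones. So for $i,j\in\{2,3\}$,
$$
[M_1,M_1]\subseteq\fa+M_1,\qquad [M_1,M_i]\subseteq M_2+M_3,\qquad [M_i,M_j]\subseteq\fa+M_1 .
$$
Both $[M_2,M_2]$ and $[M_3,M_3]$ have a nonzero component in $M_1$. Otherwise $\fa+M_2$ or $\fa+M_3$ would be a level, contrary to Lemma~\ref{three}. The module $M_2+M_3$ is irreducible under $\mathfrak{so}_{248}$. Hence $[M_1,M_2]$ has a nonzero component in $M_3$, and $[M_1,M_3]$ has one in $M_2$. By invariance of the trace form, $[M_2,M_3]$ has a nonzero component in $M_1$.

The four summands are absolutely irreducible and pairwise nonisomorphic. So the associative algebra generated by $\ad\fa$ acts on $\mathfrak{sl}_{248}$ as the product of their four full matrix algebras. Choose $m$ so that this statement and the decomposition hold over $\ZZ[1/m]$, and so that each of the five components above spans the corresponding summand over $\ZZ[1/m]$.

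Now let $R$ be a $\ZZ[1/m]$-algebra. A level is perfect, so it lies in $\mathfrak{sl}_{248}$. The $\fa$-submodules of $\mathfrak{sl}_{248}$ that contain $\fa$ are exactly the modules
$$
L=\fa\oplus AM_1\oplus BM_2\oplus CM_3
$$
for ideals $A,B,C$, and each satisfies $[\fa,L]=L$. By the computation of brackets above, $L$ is a subalgebra if and only if $B^2$, $BC$ and $C^2$ lie in $A$, $AB\subseteq C$, and $AC\subseteq B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba1} E.~L.~Bashkirov, \emph{On linear groups generated by two long root subgroups}, Siberian Math. J. \textbf{34} (1993), 210--217.

\bibitem{Ba2} E.~L.~Bashkirov, \emph{On subgroups of the special linear group of degree 2 over an infinite field}, Sb. Math. \textbf{187} (1996), 175--192.

\bibitem{Bo} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{Di} J.~Dieudonn\'e, \emph{La g\'eom\'etrie des groupes classiques}, 3rd ed., Springer, 1971.

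\bibitem{Dy} E.~B.~Dynkin, \emph{Maximal subgroups of the classical groups}, Trudy Moskov. Mat. Obshch. \textbf{1} (1952), 39--166.

\bibitem{Gv} P.~Gvozdevsky, \emph{Overgroups of subsystem subgroups in exceptional groups: $2A_1$-proof}, arXiv:1910.08011; \emph{nonideal levels}, arXiv:2107.01258.

\bibitem{vdK} W.~van der Kallen, \emph{The $K_2$ of rings with many units}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 473--515.

\bibitem{Kh} E.~I.~Khukhro, \emph{$p$-Automorphisms of finite $p$-groups}, Cambridge Univ. Press, 1998.

\bibitem{LP} M.~Larsen, R.~Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. \textbf{24} (2011), 1105--1158.

\bibitem{La} M.~Lazard, \emph{Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{71} (1954), 101--190.

\bibitem{Lue} F.~L\"ubeck, \emph{Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. \textbf{4} (2001), 135--169.

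\bibitem{Lb} R.~Lubkov, \emph{Overgroups of elementary groups in polyvector representations}, arXiv:2203.13683.

\bibitem{LN} R.~Lubkov, I.~Nekrasov, \emph{Overgroups of exterior powers of an elementary group. Levels}, arXiv:2201.13034.

\bibitem{Lu1} A.~Yu.~Luzgarev, \emph{On overgroups of $E(\EE_6,R)$ and $E(\EE_7,R)$ in their minimal representations}, J. Math. Sci. \textbf{134} (2006), 2558--2571.

\bibitem{Lu2} A.~Yu.~Luzgarev, \emph{Overgroups of $\mathrm F_4$ in $\EE_6$ over commutative rings}, St. Petersburg Math. J. \textbf{20} (2009), 955--981.

\bibitem{LV} A.~Luzgarev, N.~Vavilov, \emph{Normalizer of the Chevalley group of type $\EE_7$}, arXiv:1605.04433.

\bibitem{Ng} B.~C.~Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES \textbf{111} (2010), 1--169.

\bibitem{Pe} V.~Petrov, \emph{Overgroups of unitary groups}, $K$-Theory \textbf{29} (2003), 147--174.

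\bibitem{Se} G.~M.~Seitz, \emph{The maximal subgroups of classical algebraic groups}, Mem. Amer. Math. Soc. \textbf{67} (1987), no.~365.

\bibitem{St} R.~Steinberg, \emph{Automorphisms of classical Lie algebras}, Pacific J. Math. \textbf{11} (1961), 1119--1129.

\bibitem{Ti} J.~Tits, \emph{Algebraic and abstract simple groups}, Ann. of Math. \textbf{80} (1964), 313--329.

\bibitem{VP} N.~A.~Vavilov, V.~A.~Petrov, \emph{Overgroups of elementary symplectic groups}, St. Petersburg Math. J. \textbf{15} (2004), 515--543.

\end{thebibliography}

\end{document}
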